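\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\od}{\overset{\mathrm d}{=}}
\newcommand{\dod}{\overset{\mathrm d}{\to}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Convergence to stationarity of random processes with immigration: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

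\begin{document}
\maketitle

\begin{abstract}
Let $(X_k,\xi_k)$, $k\in\mn$, be independent copies of a pair formed by a c\`adl\`ag response process and a positive, nonlattice interarrival time with finite mean, and let $Y$ be the associated random process with immigration. The two components may be arbitrarily dependent. We show that the finite-dimensional distributions of $Y(t+\cdot)$ converge as $t\to\infty$ if and only if the mean and the variance of $Y(t)$ converge once the responses are truncated at $\pm1$. Convergence in the $J_1$-topology holds if and only if, in addition, the local suprema of $|Y|$ do not tend to infinity in probability. For nonnegative responses this last condition alone is necessary and sufficient. For arbitrary responses there is a dichotomy: either some deterministic centering makes $Y(t+\cdot)$ converge in the $J_1$-topology, or the local suprema diverge under every centering.
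\end{abstract}

\section{Introduction}

Write $D=D(\mr)$ for the space of real c\`adl\`ag functions on $\mr$, and $D_+$ for the set of those that vanish on $(-\infty,0)$. Let $(X,\xi)$ be a random element of $D_+\times(0,\infty)$ with independent copies $(X_k,\xi_k)$, $k\in\mn$. With $S_0:=0$ and $S_n:=\xi_1+\ldots+\xi_n$, the \emph{random process with immigration} generated by $(X,\xi)$ is
\[
Y(t):=\sum_{k\ge0}X_{k+1}(t-S_k),\qquad t\in\mr .
\]
Our purpose is to decide exactly when $Y(t+\cdot)$ converges weakly as $t\to\infty$. The only standing assumptions are that $\mu:=\me\xi<\infty$ and that the law of $\xi$ is nonlattice.

Sufficient conditions were found by Iksanov, Marynych and Meiners \cite[Theorem 2.2]{IMM}. For independent $X$ and $\xi$, they proved convergence of the finite-dimensional distributions when the first of the functions
\[
G(t):=\me[|X(t)|\wedge1],\qquad H_\varepsilon(t):=\me\Big[\sup_{u\in[t,t+\varepsilon]}|X(u)|\wedge1\Big]
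\]
is directly Riemann integrable (dRi). They obtained $J_1$-convergence when $H_\varepsilon$ is dRi and, almost surely, no $S_j$, $j\ge1$, is a difference of two fixed discontinuities of $X$. Marynych \cite{Mar} removed the independence assumption, keeping both integrability conditions and a similar restriction on the discontinuities. His theorem is the most general one known to us. For deterministic responses that need not be integrable, convergence after centering was studied under moment or tail conditions on $\xi$ in \cite[Theorem 2.4]{IMM14} and in \cite{VM}.

We replace the sufficient conditions of \cite{IMM,Mar} by necessary and sufficient ones. No restriction on the discontinuities is needed, and the series defining the limit need not converge absolutely. Moreover, a modulus of continuity never has to be estimated, because stochastic boundedness takes the place of tightness.

\section{Main results}

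We first describe the limit process and collect the facts about $D$ that we use.

\subsection{The stationary marked renewal process and the stationary process with immigration}

Extend $(X_k,\xi_k)_{k\in\mn}$ to an independent family indexed by $\mz$. The pairs with $k\neq0$ are distributed as $(X,\xi)$, while $\mmp\{(X_0,\xi_0)\in\cdot\}=\mu^{-1}\me[\xi\1_{\{(X,\xi)\in\cdot\}}]$. Take a further independent variable $U$, uniform on $(0,1)$, and define $S_k^*$, $k\in\mz$, by $S_0^*=U\xi_0$ and $S^*_k-S^*_{k-1}=\xi_k$. For $s\in\mr$ put
\[
\nu(s):=\inf\{k\ge0:S_k>s\},\qquad B(s):=S_{\nu(s)}-s .
\]
The following facts are standard, see \cite{Asm} and \cite[Chapter 8]{Tho}.
\begin{itemize}
\item[(R1)] $B(s)\dod S_0^*$ as $s\to\infty$, and $S_0^*$ has density $\mu^{-1}\mmp\{\xi>x\}$, $x>0$. In particular, the family $(B(s))_{s\ge0}$ is tight.
\item[(R2)] The law of the marked point process $\sum_{k\in\mz}\delta_{(S_k^*-t,X_{k+1},\xi_{k+1})}$ does not depend on $t$. Its intensity measure is $\mu^{-1}\dd x\otimes\mmp\{(X,\xi)\in\cdot\}$.
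\end{itemize}
The immigrants that arrive after time $-c$ generate the $D$-valued process
\[
Y_c^*(u):=\sum_{k\in\mz}X_{k+1}(u-S_k^*)\1_{\{S_k^*>-c\}},\qquad u\in\mr .
\]
The \emph{stationary process with immigration} is $Y^*(u):=\lim_{c\to\infty}Y_c^*(u)$, provided this limit exists in probability. If $X\ge0$, the limit always exists a.s.\ in $[0,\infty]$. Reflecting the point process shows that $Y^*$ has the same law as the limit processes in \cite{IMM,Mar}.

\subsection{The topology of $D(\mr)$}

We give $D$ the $J_1$-topology, write $\Rightarrow$ for weak convergence, and put $\|f\|_I:=\sup_{u\in I}|f(u)|$. We need three properties, for which see \cite{Bil}, \cite[Section 2]{Whi} and \cite[Lemma 5.2]{IMM}.
\begin{itemize}
\item[(D1)] $D$ is Polish and its Borel $\sigma$-field is generated by the evaluations. The topology is induced by a metric $d$ with $d(f,g)\le\|f-g\|_{[-r,r]}+2e^{-r}$ for all $r>0$.
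\item[(D2)] The map $(s,f)\mapsto f(s+\cdot)$ from $\mr\times D$ to $D$ is continuous.
\item[(D3)] If $f_n\to f$, $u_n\to u$ and $f$ is continuous at $u$, then $f_n(u_n)\to f(u)$.
\end{itemize}
A random element of $D$ has at most countably many fixed discontinuities, so a stationary one has none.

\subsection{Statement of the results}

Let $\bar X:=(X\wedge1)\vee(-1)$, and let $\bar Y$ be the process with immigration generated by $(\bar X,\xi)$. Limits in distribution are understood to be a.s.\ finite.

\begin{thm}\label{main}
Suppose that $\mu<\infty$ and that the law of $\xi$ is nonlattice.
\begin{itemize}
\item[\rm(a)] The following are equivalent.
\begin{itemize}
\item[\rm(a1)] $Y(t)$ converges in distribution as $t\to\infty$.
\item[\rm(a2)] $\me\bar Y(t)$ and $\Var\bar Y(t)$ have finite limits as $t\to\infty$.
\item[\rm(a3)] For each $u$, $Y_c^*(u)$ converges a.s.\ to a finite limit $Y^*(u)$, and for all $u_1,\ldots,u_n\in\mr$,
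\[
(Y(t+u_1),\ldots,Y(t+u_n))\dod(Y^*(u_1),\ldots,Y^*(u_n)),\qquad t\to\infty .
\]
\end{itemize}
\item[\rm(b)] The following are equivalent, and they imply that $Y(t+\cdot)\Rightarrow Y^*$ in $D$.
\begin{itemize}
\item[\rm(b1)] $Y(t+\cdot)$ converges weakly in $D$ as $t\to\infty$.
\item[\rm(b2)] {\rm(a2)} holds and $\liminf_{t\to\infty}\me\|\bar Y\|_{[t,t+1]}<\infty$.
\item[\rm(b3)] {\rm(a1)} holds and, for some $\delta>0$, $\|Y\|_{[t,t+\delta]}$ does not tend to $\infty$ in probability.
\item[\rm(b4)] {\rm(a1)} holds and $Y^*$ has a modification with locally bounded paths.
\item[\rm(b5)] With probability one, $Y_c^*$ converges locally uniformly as $c\to\infty$.
\end{itemize}
\item[\rm(c)] If $X\ge0$, these equivalences remain true when the variance is omitted from {\rm(a2)}, and when {\rm(a1)} and {\rm(a2)} are omitted from {\rm(b2)--(b4)}.
\end{itemize}
\end{thm}

Since dependence is unrestricted, Theorem \ref{main} also covers centered processes. Indeed, for $a\in D_+$ a telescoping sum shows that $Y-a$ is the process with immigration generated by $(X^a,\xi)$, where
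\begin{equation}\label{cob}
X^a(t):=X(t)+a(t-\xi)-a(t).
\end{equation}
Once centering is allowed, (a1) is no longer needed, whatever the sign of $X$.

\begin{thm}\label{dich}
Suppose that $\mu<\infty$ and that the law of $\xi$ is nonlattice. Then exactly one of the following holds.
\begin{itemize}
\item[\rm(I)] For some $a\in D_+$, $(Y-a)(t+\cdot)$ converges weakly in $D$ as $t\to\infty$. The limit is the stationary process with immigration generated by $(X^a,\xi)$.
\item[\rm(II)] For every $a\in D_+$ and every $\delta>0$, $\|Y-a\|_{[t,t+\delta]}\to\infty$ in probability as $t\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}
The splitting of $Y$ into recent and remote immigrants is taken from \cite{IMM}. We treat the remote part as one treats a series of independent terms, although its terms are dependent. Part (a) is a counterpart of Kolmogorov's three-series theorem; see \cite{DS} for series theorems for uniformly elliptic Markov chains. Part (b) is related to the theorems of Kallenberg \cite{Kal} and of Basse-O'Connor and Rosi\'nski \cite{BR} on series of independent elements of $D[0,1]$. Three of our lemmas adapt classical arguments. Lemma \ref{mom} uses the iteration of Hoffmann-J{\o}rgensen \cite{HJ}. Lemma \ref{bel} is a version of Belyaev's dichotomy \cite{Bel}, proved by the oscillation method of It\^o and Nisio \cite{IN}; see also \cite{CNR}. Lemma \ref{levy} is modelled on L\'evy's theory of essential convergence as presented in \cite[Chapter III]{Doob}, and on the coboundary theorem of Moore and Schmidt \cite{MS}.
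\end{rem}

\section{Discussion of the conditions of Theorem \ref{main}}\label{disc}

This section and the next use some lemmas of Section \ref{proofs} and the conditions (N) and (UN) defined there. These two conditions are shown to be equivalent to (a1) and (b1), respectively.

Let $\UU:=\sum_{k\ge0}\mmp\{S_k\in\cdot\}$ be the renewal measure and $\UU*f(t):=\int f(t-y)\UU(\dd y)$. Put
\begin{equation}\label{hmv}
h(t):=\me\bar X(t),\qquad m:=\UU*h,\qquad v(t):=\me\big[(\bar X(t)+m(t-\xi)-m(t))^2\big].
\end{equation}
By dominated convergence these functions belong to $D_+$. We have $\me\bar Y=m$ and, as the proof of Theorem \ref{main} shows, $\Var\bar Y=\UU*v$. Thus (a2) asks that two renewal convolutions converge. For $X\ge0$ it asks only that $\UU*G$ converge.

We begin by recovering the theorems of \cite{IMM,Mar} without their restrictions on the discontinuities.

\begin{cor}\label{old}
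If $\UU*G$ has a finite limit, in particular if $G$ is dRi, then {\rm(a3)} holds. If $H_\varepsilon$ is integrable for some $\varepsilon>0$, then $Y(t+\cdot)\Rightarrow Y^*$ in $D$.
\end{cor}

\begin{proof}
Under the first assumption $|X|$ satisfies (a1) by Theorem \ref{main}(c). So $|X|$ satisfies (N), and then so does $X$. Under the second assumption, (R2) gives
\[
\me\sum_{k\in\mz}\big(\|X_{k+1}(\cdot-S_k^*)\|_{[u,u+\varepsilon]}\wedge1\big)=\frac1\mu\int_\mr H_\varepsilon(t)\,\dd t<\infty
\]
for every $u$, which implies (b5).
\end{proof}

Recall that $\xi$ is \emph{spread out} if the law of some $S_n$ has an absolutely continuous component. In that case (a2) can be made more explicit. Put $G_2(t):=\me[X(t)^2\wedge1]$.

\begin{cor}\label{spread}
Let $\xi$ be spread out.
\begin{itemize}
\item[\rm(i)] {\rm(a1)} holds if and only if $m$ has a finite limit, $v(t)\to0$ and $\int_0^\infty v(t)\,\dd t<\infty$.
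\item[\rm(ii)] If $X\ge0$, then {\rm(a1)} holds if and only if $G(t)\to0$ and $\int_0^\infty G(t)\,\dd t<\infty$.
\item[\rm(iii)] If $X$ and $\xi$ are independent and $\me\xi^2<\infty$, then {\rm(a1)} holds if and only if $G_2(t)\to0$, $\int_0^\infty G_2(t)\,\dd t<\infty$, and $\int_0^th(s)\,\dd s$ has a finite limit.
\end{itemize}
\end{cor}

\begin{proof}
Let $0\le f\in D_+$. If $\UU*f$ has a finite limit, then $f$ is integrable by Lemma \ref{ces}, and $f(t)=\UU*f(t)-\me[\UU*f(t-\xi)]\to0$. Conversely, for spread-out $\xi$ the key renewal theorem holds for all bounded integrable functions that vanish at infinity \cite[Section VI.1]{Asm}. This proves (i) and (ii).

In (iii) we may assume that $G_2(t)\to0$, because (N) with $c=t$ shows that (a1) forces $X(t)\to0$ in probability. For spread-out $\xi$ with $\me\xi^2<\infty$, the signed measure $\kappa(\dd x):=\UU(\dd x)-\mu^{-1}\1_{\{x\ge0\}}\dd x$ has finite total variation $\|\kappa\|$, see \cite{Sto} and \cite[Chapter III]{Lin}. Since $h(t)\to0$ and
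\begin{equation}\label{stone}
m(t)=\frac1\mu\int_0^th(s)\,\dd s+\kappa*h(t),
\end{equation}
$m$ has a finite limit exactly when the integral does. In that case $v(t)\to0$.

It remains to show that $v$ is integrable if and only if $G_2$ is. Let $\varrho(x)\in[0,\infty]$ be the $L^2(\mr)$-norm of $m(\cdot+x)-m$. As $v(t)=\Var(\bar X(t)+m(t-\xi))$, independence gives
\[
\int v=\int(G_2-h^2)+\tfrac12\me[\varrho(\xi_1-\xi_2)^2].
\]
If $G_2$ is integrable, then $h\in L^2$, and \eqref{stone} yields $\varrho(x)\le(|x|/\mu+2\|\kappa\|)\|h\|_{L^2}$. Hence $v$ is integrable.

Conversely, let $v$ be integrable. The function $\varrho$ is even and subadditive, so it is a.s.\ finite at the difference of two independent copies of $S_n$. Therefore $\varrho$ is bounded on a set of positive measure. By Steinhaus' theorem it is bounded near $0$, whence $\varrho(x)\le C(1+|x|)$. From $h(t)=\me[m(t)-m(t-\xi)]$ we get $\|h\|_{L^2}\le\me\varrho(\xi)<\infty$. So $G_2$ is integrable.
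\end{proof}

The test in (ii) fails for every $\xi$ that is not spread out. Then $\UU$ is singular, so there are compact null sets $K_n\subset(0,4^n/2)$ carrying at least half of the $\UU$-mass of these intervals. Choose continuous functions $0\le f_n\le1/n$, supported in $[4^n/2,4^n]$, equal to $1/n$ on $4^n-K_n$, and with $\int f_n\le2^{-n}$. For $X=\sum_nf_n$ the function $G$ is integrable and tends to zero, but $\UU*G(4^n)\to\infty$.

\begin{example}
Nonnegativity cannot be dropped from part (c). Let $f(t):=\sum_{n\ge2}(1-n^2|t-n|)^+$ and $X(t):=f(t)-f(t-\xi)$. Then $Y=f$ is bounded and does not converge. By (R2), $\sum_kf(u-S_k^*)<\infty$ a.s., so the telescoping sums $Y_c^*(u)$ tend to $Y^*(u)=0$ a.s.
\end{example}

\begin{example}
If either standing assumption fails, (a1) no longer implies convergence of the two-dimensional distributions. Let $\eta_0,\eta_1,\ldots$ be independent symmetric signs, independent of $\xi$. Put $X(t):=\eta_{j(t)}\1_{\{0\le t<\xi\}}$, where $j$ is nondecreasing, right-continuous and takes values in $\{0,1,\ldots\}$. Then $Y(t)$ is a symmetric sign for every $t\ge0$.

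If $\xi$ has span $1$ and finite mean, take $j=0$. Then $\me[Y(t)Y(t+1/2)]$ equals $1$ for $t\in\mn$ and tends to $1-1/\mu$ along $\mn+1/2$.

If $\mu=\infty$, the age $t-S_{\nu(t)-1}$ tends to infinity in probability. Choose integers $t_n$ such that the age at $t_n$ exceeds $t_{n-1}+1$ with probability tending to one. On $(t_{n-1}+1,t_n+1]$ let $j$ have no jumps if $n$ is even, and a jump at every integer if $n$ is odd. Then $\me[Y(t_n)Y(t_n+1)]$ tends to $1$ along even $n$ and to $0$ along odd $n$.
\end{example}

\section{Applications}

The standing assumptions are in force. Conditions (b2)--(b5) are not integral tests in general, and Example \ref{spikes} shows that no test involving only the law of $X$ can replace them. For particular classes of responses they do lead to such tests.

\begin{example}
Let $X$ be integer-valued, with no assumption on its sign or on absorption at zero. Then $Y(t+\cdot)$ converges weakly in $D$ if and only if
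\begin{equation}\label{int}
\sum_{n\ge0}\mmp\{X\not\equiv0\text{ on }[n,n+1)\}<\infty .
\end{equation}
Indeed, \eqref{int} makes $H_1$ integrable, so Corollary \ref{old} applies. Conversely, assume (UN), and let $X^\sharp(t)$ be the indicator that $X\not\equiv0$ on $[\lfloor t\rfloor,\lfloor t\rfloor+1)$. If the variable $M_c^{[-1,1]}(t)$ of \eqref{M} is less than $1/2$, then $X^\sharp_{k+1}(t-S_k)=0$ for all $k<\nu(t-c)$. So $X^\sharp$ satisfies (N). By Theorem \ref{main}(a) and Lemma \ref{ces}, $\me X^\sharp$ is integrable, which is \eqref{int}.

For $X(t)=\1_{\{0\le t<\eta\}}$, the process $Y$ counts the busy servers in an infinite-server queue. It converges in $D$ if and only if $\me\eta<\infty$, for every joint law of $(\eta,\xi)$. This includes $\eta=1$ and $\xi\in\{1,\sqrt2\}$, a case excluded in \cite{IMM,Mar}. The response in \cite[Example 3.1]{IMM} violates \eqref{int}, so there the finite-dimensional distributions converge while $J_1$-convergence fails.
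\end{example}

\begin{example}
Let $X=\eta f$, where $f\in D_+$ is nonnegative and nonincreasing on $[0,\infty)$, and $\eta$ is symmetric and independent of $\xi$. Then (a1) and (b1) are both equivalent to
\begin{equation}\label{sq}
\int_0^\infty\me[\eta^2f(t)^2\wedge1]\,\dd t<\infty .
\end{equation}
Here $m=0$ and $v=G_2$, so (a1) implies \eqref{sq} by Lemma \ref{ces}.

Assume \eqref{sq} and fix $I=[-r,r]$. For $S_k^*\le-r$ the function $f_k:=|\eta_{k+1}|f(\cdot-S_k^*)$ is nonincreasing on $I$. By (R2), the numbers $b_k:=f_k(-r)$ are a.s.\ square summable. Condition on everything except the signs $\epsilon_k$ of $\eta_{k+1}$, and write $f_k(u)=b_k\mmp\{\tau_k>u\}$ on $I$ with auxiliary independent $\tau_k\in(-r,\infty]$. Jensen's inequality, followed by Doob's inequality with the terms ordered by $\tau_k$, gives
\[
\me\Big\|\sum_{k\in F}\epsilon_kf_k\Big\|_I^2\le4\sum_{k\in F}b_k^2
\]
for finite sets $F$. The norms of successive partial sums form a submartingale, so the maximal inequality yields (b5).

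For $\eta=\pm1$ and $f(t)=(1+t)^{-\beta}$, the exact range is thus $\beta>1/2$. Direct Riemann integrability of $G$ requires $\beta>1$.
\end{example}

\begin{example}
Let $|X|\le1$ and $\me X(t)=0$ for all $t$, with $X$ and $\xi$ arbitrarily dependent. Suppose that $G_2$ is dRi and that, for some $\gamma>0$,
\[
\int_\mr\me[(X(t+u)-X(t))^2]\,\dd t\le Cu^{1+\gamma},\qquad 0<u<1 .
\]
Then $Y(t+\cdot)\Rightarrow Y^*$ in $D$. Indeed, $m=0$ and $v=G_2$, so (a2) holds. The terms of $Y_c^*(u)-Y_c^*(0)$, taken in order of arrival, are martingale differences. By (R2) and Fatou's lemma, $\me[(Y^*(u)-Y^*(0))^2]\le\mu^{-1}Cu^{1+\gamma}$. Kolmogorov's continuity theorem now gives (b4).
\end{example}

\begin{example}\label{spikes}
Let $X(t):=\sum_{n\ge3}(1-n^4|t-n|)^+/\log n$. Here $G=X$ is not dRi, but (a3) holds for every spread-out $\xi$ by Corollary \ref{spread}(ii).

If $\xi$ is exponential, then (b5) holds. Call $(k,n)$ active at $u$ if $|u-S_k^*-n|<n^{-4}$. For given $n$, the probability that two distinct pairs $(k,n)$ and $(k',n')$ with $n\le n'\le n^2$ are active at a common $u\in[0,1]$ is $O(n^{-2})$, because the $S_k^*$ form a Poisson process. By the Borel--Cantelli lemma, a.s.\ for all large $N$ and all $u\in[0,1]$, the successive active indices $n_j\ge N$ satisfy $n_{j+1}>n_j^2$. Together they contribute at most $2/\log N$. This gives uniform convergence on $[0,1]$, and by (R2) on every compact interval.

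If $p:=\mmp\{\xi=1\}>0$, then (b5) fails. Put $l_j:=\lfloor\log j/\log(1/p)\rfloor$. By the second Borel--Cantelli lemma, for infinitely many $j$ we have $\xi_{-k}=1$ whenever $j^2\le k<j^2+l_j$. The peaks of the corresponding immigrants coincide at some $u\in[0,1]$. Their sum is asymptotic to $l_j/(2\log j)$, which does not tend to zero. By Theorem \ref{main}(c), $\|Y\|_{[t,t+\delta]}\to\infty$ in probability for every $\delta>0$.
\end{example}

\section{Proofs of Theorems \ref{main} and \ref{dich}}\label{proofs}

Put $\Sigma_n(t):=\sum_{k=0}^{n-1}X_{k+1}(t-S_k)$. If $\sigma$ is an a.s.\ finite stopping time for $(X_k,\xi_k)_{k\in\mn}$, then
\begin{equation}\label{markov}
Y=\Sigma_\sigma+Y'(\cdot-S_\sigma),
\end{equation}
where $Y'$ is a copy of $Y$ independent of $(\Sigma_\sigma,S_\sigma)$. The contribution of the recent immigrants is
\[
Y_c(t,u):=Y(t+u)-\Sigma_{\nu(t-c)}(t+u).
\]
For a compact interval $I$, possibly a single point, we measure the contribution of the remote ones by
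\begin{equation}\label{M}
M_c^I(t):=\max_{0\le n\le\nu(t-c)}\|\Sigma_n(t+\cdot)\|_I ,
\end{equation}
which is zero for $t<c$. The central condition is
\begin{equation}\label{neg}
\lim_{c\to\infty}\sup_{t\in\mr}\mmp\{M_c^I(t)>\varepsilon\}=0\qquad\text{for all }\varepsilon>0 .
\end{equation}
We call it (N) if $I=\{0\}$ and (UN) if $I=[0,1]$. Since $M_c^{I+u}(t)=M^I_{c+u}(t+u)$, (N) implies \eqref{neg} for all single points, and (UN) implies it for all compact intervals.

Truncation does not affect these conditions. If $M_c^I(t)<1/2$ for one of $X$ and $\bar X$, then all the terms involved are less than $1$ in modulus, so they are the same for $X$ and $\bar X$. Consequently,
\begin{equation}\label{clip}
\text{each of (N) and (UN) holds for $X$ if and only if it holds for $\bar X$.}
\end{equation}

We now turn to the stationary process. Let $\GG_c$ be the $\sigma$-field generated by the null sets and the restriction of the marked point process in (R2), with $t=0$, to $(-\infty,-c]$. Let $-A_c$ be the smallest $S_k^*$ that exceeds $-c$. The $\GG_c$ decrease in $c$. Both $A_c$ and $Y^*_{c'}-Y_c^*$, $c'\ge c$, are $\GG_c$-measurable. By (R2), for every $t$,
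\begin{equation}\label{shift}
\big(Y^*_{c-t}(t+\cdot),A_{c-t}+t\big)_{c\in\mr}\od\big(Y_c^*,A_c\big)_{c\in\mr}.
\end{equation}
So if $Y_c^*(0)$ converges in probability, then so does every $Y_c^*(u)$, the process $Y^*$ is stationary, and
\begin{equation}\label{rem}
Y^*(u)-Y_c^*(u)\od Y^*(0)-Y^*_{c+u}(0).
\end{equation}
Seen from $-A_c$, the marked points after $-c$ form a copy of $(S_k,X_{k+1},\xi_{k+1})_{k\ge0}$ that is independent of $\GG_c$. This holds by construction for $c=0$, and by (R2) for all $c$. Thus
\begin{equation}\label{regen}
Y_c^*=Y^{(c)}(A_c+\cdot),\qquad A_c\od c-S_0^*,
\end{equation}
where $Y^{(c)}$ is a copy of $Y$ independent of $\GG_c$. As $A_c$ has a density, $Y_c^*$ is a.s.\ continuous at each fixed point.

The first six lemmas concern \eqref{neg} and its relation to weak convergence and to moments. The remaining four start from the stationary process.

\begin{lemma}\label{recent}
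For every $c$, $Y_c(t,\cdot)$ converges to $Y_c^*$ as $t\to\infty$, both weakly in $D$ and in finite-dimensional distributions.
\end{lemma}

\begin{proof}
By \eqref{markov}, $Y_c(t,\cdot)=Y'(c-B(t-c)+\cdot)$ with $Y'$ a copy of $Y$ independent of $B(t-c)$. For fixed $f\in D$, the map $s\mapsto f(s+\cdot)$ is continuous by (D2), and $s\mapsto(f(s+u_i))_{i\le n}$ is continuous off a countable set. Condition on $Y'$, and use (R1), dominated convergence and \eqref{regen}.
\end{proof}

All recent responses are shifted here by one common amount. This is why coinciding jumps cause no difficulty.

\begin{lemma}\label{suff}
{\rm(N)} implies {\rm(a3)}. {\rm(UN)} is equivalent to {\rm(b5)} and implies $Y(t+\cdot)\Rightarrow Y^*$ in $D$.
\end{lemma}

\begin{proof}
Let $T\ge c$. By the regeneration behind \eqref{regen}, the differences $Y_T^*-Y^*_{c'}$, $c\le c'\le T$, run through the partial sums of $Y^{(T)}(A_T+\cdot)$ that involve only immigrants arriving by time $-c$. Hence
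\begin{equation}\label{ident}
\sup_{c\le c'\le T}\|Y_T^*-Y^*_{c'}\|_I\od M_c^I(T-S_0^*).
\end{equation}
Put $O_c^I:=\sup_{c',c''\ge c}\|Y^*_{c'}-Y^*_{c''}\|_I$. Letting $T\to\infty$ in \eqref{ident}, we find
\[
\mmp\{O_c^I>2\varepsilon\}\le\sup_t\mmp\{M_c^I(t)>\varepsilon\}.
\]
Since $O_c^I$ is nonincreasing in $c$, \eqref{neg} implies that $Y_c^*$ converges uniformly on $I$ a.s. Moreover, $\|Y(t+\cdot)-Y_c(t,\cdot)\|_I\le M_c^I(t)$. Both assertions about weak convergence now follow from Lemma \ref{recent}, (D1) and the approximation theorem \cite[Theorem 4.2]{Bil}.

Conversely, assume (b5) and choose $b$ with $\mmp\{S_0^*\le b\}\ge1/2$. For $0\le s\le b$ we have $M^{[0,1]}_{c+b}(T)\le M_c^{[0,1+b]}(T-s)$. As $S_0^*$ is independent of $(X_k,\xi_k)_{k\in\mn}$, \eqref{ident} gives
\[
\sup_T\mmp\{M^{[0,1]}_{c+b}(T)>\varepsilon\}\le2\,\mmp\{O_c^{[0,1+b]}>\varepsilon\}\to0,\qquad c\to\infty .\qedhere
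\]
\end{proof}

Two sequences with the same $J_1$-limit need not be uniformly close. The next lemma shows that they are, provided their difference has a second representation of this kind with an independent limit.

\begin{lemma}\label{cancel}
Let $Z$ be a stationary random element of $D$, and let each of the sequences $P_n,Q_n,P_n',Q_n'$ converge weakly to $Z$. Suppose that
\begin{itemize}
\item[\rm(i)] $P_n-Q_n=P_n'-Q_n'=:\Delta_n$;
\item[\rm(ii)] $\int_{-r}^r(|\Delta_n(u)|\wedge1)\,\dd u\to0$ in probability for every $r>0$;
\item[\rm(iii)] $(P_n,Q_n')$ or $(Q_n,Q_n')$ converges weakly to a pair of independent copies of $Z$.
\end{itemize}
Then $\|\Delta_n\|_I\to0$ in probability for every compact interval $I$.
\end{lemma}

\begin{proof}
The quadruples are tight in $D^4$. Passing to subsequences and using Skorokhod's representation, we may assume that they converge a.s.\ to some $(P,Q,P',Q')$. By (D3), each component converges at almost every point. So (i) and (ii) give $P=Q$ and $P'=Q'$. By (iii), $Q$ and $Q'$ are independent. They have no fixed discontinuities, so a.s.\ they have no common discontinuity.

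Fix such a realization and let $u_n\to u$. One of $Q$ and $Q'$ is continuous at $u$. Applying (D3) to the corresponding representation in (i), we obtain $\Delta_n(u_n)\to0$. Hence $\Delta_n\to0$ locally uniformly.
\end{proof}

\begin{lemma}\label{nec}
{\rm(a1)} implies {\rm(N)}. {\rm(b1)} implies {\rm(a1)} and {\rm(UN)}.
\end{lemma}

\begin{proof}
Under (b1) the limit $Z$ is stationary by (D2). So it is a.s.\ continuous at $0$, and (a1) holds.

Assume (a1). Fix $I$, $\varepsilon>0$ and sequences $c_n\to\infty$, $t_n\ge c_n$. Define
\[
\sigma_n:=\inf\{k:\|\Sigma_k(t_n+\cdot)\|_I>\varepsilon\}\wedge\nu(t_n-c_n),\qquad
\Delta_n:=\Sigma_{\sigma_n}(t_n+\cdot),\qquad s_n:=t_n-S_{\sigma_n}.
\]
Then $\{M^I_{c_n}(t_n)>\varepsilon\}=\{\|\Delta_n\|_I>\varepsilon\}$. Also $s_n\ge c_n-B(t_n-c_n)$, so $s_n\to\infty$ in probability by (R1). Let $\phi_t$ be the characteristic function of $Y(t)$, and let $\phi$ be its limit. By \eqref{markov},
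\[
\phi_{t_n+u}(\theta)=\me\big[e^{i\theta\Delta_n(u)}\phi_{s_n+u}(\theta)\big].
\]
Therefore $\phi(\theta)(1-\me e^{i\theta\Delta_n(u)})\to0$. Since $\phi$ has no zeros near the origin, $\Delta_n(u)\to0$ in probability for every $u$. With $I=\{0\}$ this proves (N).

Now assume (b1) and take $I=[0,1]$. Let $Y',Y''$ be copies of $Y$, independent of each other and of everything else. Put
\[
Q_n:=Y'(s_n+\cdot),\quad Q_n':=Y''(s_n+\cdot),\quad P_n:=\Delta_n+Q_n,\quad P_n':=\Delta_n+Q_n'.
\]
By \eqref{markov}, $P_n$ and $P_n'$ are distributed as $Y(t_n+\cdot)$. Conditioning on $s_n$ shows that $(Q_n,Q_n')$ converges weakly to two independent copies of $Z$. Condition (ii) of Lemma \ref{cancel} follows from the preceding paragraph and Fubini's theorem. Hence $\|\Delta_n\|_I\to0$ in probability, which proves (UN).
\end{proof}

\begin{lemma}\label{mom}
If $|X|\le1$ and \eqref{neg} holds for some $I\subset[0,1]$, then $\sup_t\me\|Y(t+\cdot)\|_I^p<\infty$ for all $p>0$.
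\end{lemma}

\begin{proof}
Choose $c>0$ with $\sup_t\mmp\{M_c^I(t)>1\}\le1/2$. For $j\ge1$ let $\sigma$ be the first $n$ with $\|\Sigma_n(t+\cdot)\|_I>2j-1$. On the event $\{\sigma\le\nu(t-c)\}=\{M_c^I(t)>2j-1\}$ we have $\|\Sigma_\sigma(t+\cdot)\|_I\le2j$. So on this event
\[
M_c^I(t)\le2j+\widetilde M_c^I(t-S_\sigma),
\]
where $\widetilde M$ is built from the pairs after $\sigma$. It follows that
\[
\mmp\{M_c^I(t)>2j+1\}\le\tfrac12\mmp\{M_c^I(t)>2j-1\}.
\]
Thus $M_c^I(t)$ has an exponential tail, uniformly in $t$. Finally, $\|Y_c(t,\cdot)\|_I$ is at most the number of $S_k$ in $(t-c,t+1]$. This number is stochastically dominated by $\nu(c+1)$, which has all moments.
\end{proof}

\begin{lemma}\label{ces}
Let $0\le f\in D_+$ and $\UU*f(t)\to\lambda<\infty$. Then $\lambda=\mu^{-1}\int f$ and
\[
\lim_{c\to\infty}\sup_t\UU*(f\1_{[c,\infty)})(t)=0.
\]
\end{lemma}

\begin{proof}
The function $f\1_{[0,c)}$ is dRi, so the key renewal theorem gives
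\begin{equation}\label{tail}
\lim_{t\to\infty}\UU*(f\1_{[c,\infty)})(t)=\lambda-\frac1\mu\int_0^cf .
\end{equation}
Hence $\mu^{-1}\int f\le\lambda$. The opposite inequality follows from $\int_0^T\UU*f\le\UU([0,T])\int f$ and the elementary renewal theorem. Given $\varepsilon>0$, \eqref{tail} now provides $c_0$ and $t_0$ such that $\UU*(f\1_{[c_0,\infty)})\le\varepsilon$ on $[t_0,\infty)$. For $c\ge c_0\vee t_0$, the function $\UU*(f\1_{[c,\infty)})$ obeys the same bound there and vanishes on $(-\infty,t_0)$.
\end{proof}

The following zero-one law is a form of the known tail triviality of nonlattice renewal processes. We include its short proof.

\begin{lemma}\label{01}
The $\sigma$-field $\GG_\infty:=\bigcap_c\GG_c$ is trivial. Consequently, $\me[\zeta\mid\GG_c]\to\me\zeta$ in $L^1$ as $c\to\infty$ for every bounded random variable $\zeta$.
\end{lemma}

\begin{proof}
Let $E\in\GG_\infty$, let $g$ be bounded and continuous, and put $\psi(s):=\me g(B(s))$. For $T>c$, regeneration at $-A_T$ gives
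\[
\me[\1_Eg(c-A_c)]=\me[\1_E\psi(A_T-c)].
\]
By (R1) the right-hand side tends to $\mmp(E)\me g(S_0^*)$ as $T\to\infty$. So $E$ is independent of $A_c$. Given $\GG_c$, the law of the marked points after $-c$ depends only on $A_c$. Hence $E$ is independent of these points. Letting $c\to\infty$, we see that $E$ is independent of itself. The last assertion is the reversed martingale convergence theorem.
\end{proof}

\begin{lemma}\label{bel}
Suppose that $Y_c^*(0)$ converges in probability to a finite limit, and that for some nonempty open interval $J$,
\begin{equation}\label{bdd}
\mmp\Big\{\sup_{q\in J\cap\Q}|Y^*(q)|<\infty\Big\}>0 .
\end{equation}
Then $Y^*$ has a modification with paths in $D$.
\end{lemma}

\begin{proof}
For $f:\Q\to\mr$ and a nondegenerate compact interval $I$ with rational endpoints, put
\[
\alpha_I(f):=\inf_{n}\ \sup\ \min_{1\le i\le n}|f(q_{2i})-f(q_{2i-1})|,
\]
where the supremum is over rationals $q_1<\ldots<q_{2n}$ in $I$. For $q\in\Q$ put
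\[
\beta_q^\pm(f):=\lim_{\delta\downarrow0}\ \sup_{p\in\Q,\,|p-q|<\delta}\pm(f(p)-f(q)).
\]
These functionals are measurable, with values in $[0,\infty]$.

Let $g\in D$. For each $\varepsilon>0$, the number of disjoint subintervals of $I$ over which $g$ changes by more than $\varepsilon$ is bounded. Hence $\alpha_I(f+g)=\alpha_I(f)$. Also $\beta^\pm_q(f+g)=\beta_q^\pm(f)$ if $g$ is continuous at $q$. Taking $f=Y^*$ and $g=-Y_c^*$, we see that $\alpha_I(Y^*)$ and $\beta_q^\pm(Y^*)$ are $\GG_c$-measurable for every $c$. By Lemma \ref{01} they are a.s.\ constant.

By stationarity the constants $\beta^\pm$ do not depend on $q$, and $\alpha_I$ depends only on the length of $I$. If $I$ is cut into finitely many subintervals, the pigeonhole principle shows that $\alpha_I$ is the largest of their values. So $\alpha_I=\alpha$ is the same for all $I$. Shrinking $I$ to a rational point gives $\alpha\le\beta^++\beta^-$.

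Almost surely, $\sup_{J\cap\Q}Y^*\ge Y^*(q)+\beta^+$ for all $q\in J\cap\Q$. Taking the supremum over $q$ and using \eqref{bdd}, we get $\beta^+=0$. In the same way $\beta^-=0$, and therefore $\alpha=0$. It follows that, a.s., $Y^*$ is Cauchy along every bounded strictly monotone sequence of rationals. Thus
\[
Z(u):=\lim_{q\to u,\ q>u,\ q\in\Q}Y^*(q)
\]
defines a process with paths in $D$. By \eqref{rem}, the convergence in probability of $Y_c^*(u)$ to $Y^*(u)$ is locally uniform in $u$. So $Y^*$ is continuous in probability, and $Z$ is a modification of $Y^*$.
\end{proof}

\begin{lemma}\label{cent}
Suppose that $Y_c^*(0)$ converges in probability to a finite limit and that $Y^*$ has a modification $Z$ with paths in $D$. Then there is a deterministic $w\in D$ such that $(Y+w)(t+\cdot)\Rightarrow Z$ as $t\to\infty$. If $X\ge0$, one can take $w\ge0$.
\end{lemma}

\begin{proof}
Put $R:=Z-Y_0^*$ and $W:=R(S_0^*+\cdot)$. These are $\GG_0$-measurable random elements of $D$, so they are independent of $Y$. They are nonnegative if $X$ is. Since $Y_0^*=Y(\cdot-S_0^*)$, we have $W+Y=Z(S_0^*+\cdot)$.

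\emph{Step 1: $(W+Y)(t+\cdot)\Rightarrow Z$.} Let $f$ and $g$ be bounded continuous functions on $D$ and $\mr$. By \eqref{shift}, Lemma \ref{01} and \eqref{regen},
\[
\me[f(Z(t+\cdot))g(S_0^*)]=\me\big[\me[f(Z)\mid\GG_t]\,g(t-A_t)\big]\to\me f(Z)\,\me g(S_0^*).
\]
So $(Z(t+\cdot),S_0^*)$ converges weakly to a pair with independent components. The claim follows from (D2), because an independent shift preserves the law of $Z$.

\emph{Step 2: symmetrization.} By \eqref{rem}, $R(s)\to0$ in probability as $s\to\infty$. For $r,b>0$,
\[
\me\int_{-r}^r(|W(t+u)|\wedge1)\,\dd u\le2r\,\mmp\{S_0^*>b\}+\int_{t-r}^{t+r+b}\me[|R(s)|\wedge1]\,\dd s .
\]
Hence the left-hand side tends to zero as $t\to\infty$. Let $(W',Y')$ be an independent copy of $(W,Y)$, and let $t_n\to\infty$. Apply Lemma \ref{cancel} with $P_n,Q_n,P_n',Q_n'$ equal to the shifts by $t_n$ of
\[
W+Y,\qquad W'+Y,\qquad W+Y',\qquad W'+Y',
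\]
respectively. The first and the last of these are independent. We conclude that, for every compact interval $I$,
\begin{equation}\label{sym}
\|(W-W')(t+\cdot)\|_I\to0\quad\text{in probability as }t\to\infty .
\end{equation}

\emph{Step 3: the centering.} Let $w(t)$ be the unique root of the continuous, strictly decreasing function $x\mapsto\me\arctan(W(t)-x)$. As $s\downarrow t$ or $s\uparrow t$, the corresponding functions converge pointwise to those built from $W(t)$ or $W(t-)$. So their roots converge, and $w\in D$. Clearly $w\ge0$ if $W\ge0$.

By \eqref{sym} and the weak symmetrization inequality, $W(t)$ minus its median tends to zero in probability. By the definition of $w$, the distance between $w(t)$ and this median then tends to zero. Thus $W(t)-w(t)\to0$ in probability. Conditioning on $W$ gives
\[
\mmp\{\|(W-w)(t+\cdot)\|_I>2\varepsilon\}\,\inf_{u\in I}\mmp\{|(W'-w)(t+u)|\le\varepsilon\}\le\mmp\{\|(W-W')(t+\cdot)\|_I>\varepsilon\}.
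\]
The infimum tends to one, so $\|(W-w)(t+\cdot)\|_I\to0$ in probability. Step 1 and (D1) complete the proof.
\end{proof}

The last lemma is needed only for Theorem \ref{dich}.

\begin{lemma}\label{levy}
Suppose that $\limsup_{t\to\infty}\sup_x\mmp\{|Y(t)-x|\le K\}>0$ for some $K>0$. Then there is $a\in D_+$ such that $Y_c^*(0)-a(A_c)$ converges in probability to a finite limit as $c\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: centering on the unit circle.} Let $\phi_t$ be the characteristic function of $Y(t)$. Put $\omega_t:=\overline{\phi_t}/|\phi_t|$, with $\omega_t:=1$ where $\phi_t=0$, and
\[
\zeta_c(\theta):=e^{i\theta Y_c^*(0)}\omega_{A_c}(\theta),\qquad r_c(\theta):=|\phi_{A_c}(\theta)|.
\]
Fix $\theta$. By \eqref{regen}, $\me[\zeta_c\mid\GG_c]=r_c$. For $c'>c$ the variable $\zeta_{c'}\overline{\zeta_c}$ is $\GG_c$-measurable and has modulus one. Hence $\me[\zeta_{c'}\mid\GG_c]=\zeta_{c'}\overline{\zeta_c}\,r_c$, and consequently
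\begin{equation}\label{rev}
r_{c'}\le\me[r_c\mid\GG_{c'}],\qquad\me\big[r_c|\zeta_{c'}-\zeta_c|^2\big]=2(\me r_c-\me r_{c'}).
\end{equation}
So $(r_c)$ is a bounded reversed submartingale. By Lemma \ref{01} it converges in $L^1$ to the constant $\ell(\theta):=\lim_c\me r_c(\theta)$. If $\ell(\theta)>0$, the second relation in \eqref{rev} shows that $\zeta_c(\theta)$ is Cauchy in $L^2(\mmp)$.

Next, \eqref{markov} with $\sigma=\nu(t-c)$ gives $|\phi_t(\theta)|\le\me|\phi_{c-B(t-c)}(\theta)|$. The function $s\mapsto\phi_s(\theta)$ is c\`adl\`ag, so by (R1) the right-hand side tends to $\me r_c(\theta)$. Hence $\limsup_t|\phi_t(\theta)|\le\ell(\theta)$. Esseen's inequality states that
\[
\sup_x\mmp\{|Y(t)-x|\le K\}\le CK\int_{-1/K}^{1/K}|\phi_t(\theta)|\,\dd\theta
\]
with an absolute constant $C$. Our hypothesis therefore forces $\ell>0$ on a bounded Borel set $\Theta$ of positive measure. Regard $\zeta_c$ as a random element of $L^2(\Theta)$, with norm $\|\cdot\|_2$. By dominated convergence, $\zeta_c$ converges in mean square to a random element $\zeta$ with $|\zeta|=1$ a.e.

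\emph{Step 2: passing to the real line.} Put $e_x(\theta):=e^{i\theta x}$ and $\rho(f,g):=\inf_{x\in\mr}\|e_xf-g\|_2$. Fix $g$ in the support of the law of $\zeta$, so that $|g|=1$ a.e. The variable $\rho(\zeta_c,g)=\rho(\omega_{A_c},g)$ is $\GG_c$-measurable and converges in probability to $\rho(\zeta,g)$. By Lemma \ref{01} this limit is constant, and by the choice of $g$ the constant is zero.

Let $a_0(t)$ be the first rational $x$, in a fixed enumeration, with $\|e_x\omega_t-g\|_2\le\rho(\omega_t,g)+e^{-t}$. The function $a_0$ is Borel. With $\eta_c:=Y_c^*(0)-a_0(A_c)$,
\[
\|\zeta_c-e_{\eta_c}g\|_2=\|e_{a_0(A_c)}\omega_{A_c}-g\|_2\to0\quad\text{in probability}.
\]
Hence $\|e_{\eta_{c'}-\eta_c}-1\|_2\to0$ in probability as $c,c'\to\infty$. The function $x\mapsto\|e_x-1\|_2$ is continuous and vanishes only at $0$. By the Riemann--Lebesgue lemma it has a positive limit at $\pm\infty$. So $\eta_c$ is Cauchy in probability.

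Finally, Lusin's theorem provides a continuous $a\in D_+$ such that $\{t>0:a(t)\ne a_0(t)\}$ has finite Lebesgue measure. The density of $A_c$ is bounded by $1/\mu$, and $A_c\to\infty$ in probability. Hence $\mmp\{a(A_c)\ne a_0(A_c)\}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Part (a).} By Lemmas \ref{suff} and \ref{nec}, the conditions (a1), (N) and (a3) are equivalent. If they hold, they also hold for $\bar X$ by \eqref{clip}. Then $\bar Y(t)$ converges in distribution, and its fourth moments are bounded by Lemma \ref{mom}. This gives (a2).

For the converse, recall \eqref{hmv}, fix $t$, and write $\bar\Sigma_n$ for the partial sums built from $\bar X$. Since $m(s)=h(s)+\me m(s-\xi)$ for all $s\in\mr$, the sequence
\[
L_n:=\bar\Sigma_n(t)+m(t-S_n)-m(t),\qquad n\ge0,
\]
is a martingale. The conditional variance of $L_{n+1}-L_n$ is $v(t-S_n)$, and $L_n=\bar Y(t)-m(t)$ for $n\ge\nu(t)$. Hence $\Var\bar Y(t)=\UU*v(t)$. By Doob's inequality,
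\[
\me\max_{n\le\nu(t-c)}L_n^2\le4\,\UU*(v\1_{[c,\infty)})(t).
\]
Assume (a2). By Lemma \ref{ces}, the right-hand side tends to zero as $c\to\infty$, uniformly in $t$. Further, for $t\ge c$,
\[
\max_{n\le\nu(t-c)}|m(t-S_n)-m(t)|\le2\sup_{s\ge c-B(t-c)}|m(s)-m(\infty)|.
\]
By (R1) this tends to zero in probability as $c\to\infty$, uniformly in $t\ge c$. So $\bar X$ satisfies (N), and by \eqref{clip} so does $X$.

\emph{Part (b).} By Lemmas \ref{suff} and \ref{nec}, the conditions (b1), (UN) and (b5) are equivalent, and they imply $Y(t+\cdot)\Rightarrow Y^*$ and (a1). They imply (b3), because weak convergence in $D$ makes the local suprema tight.

Assume (b3). Then there are $K,p>0$ and $t_n\to\infty$ with
\begin{equation}\label{notinf}
\mmp\{\|Y\|_{[t_n,t_n+\delta]}\le K\}\ge p .
\end{equation}
By (a3) and the portmanteau theorem, $\mmp\{\max_{F}|Y^*|\le K\}\ge p$ for every finite $F\subset(0,\delta)$. So \eqref{bdd} holds, and Lemma \ref{bel} gives (b4).

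Assume (b4). By (a3) and Lemmas \ref{bel} and \ref{cent}, $(Y+w)(t+\cdot)$ converges weakly to a modification of $Y^*$ for some $w\in D$. Then $Y(t)+w(t)$ and $Y(t)$ both converge in distribution to $Y^*(0)$. This forces $w(t)\to0$, and (b1) follows.

It remains to treat (b2). It follows from (UN) by part (a), \eqref{clip} and Lemma \ref{mom}. Conversely, by part (a) and Markov's inequality, (b2) implies that $\bar X$ satisfies (b3). So (UN) holds for $\bar X$, and hence for $X$.

\emph{Part (c).} Let $X\ge0$. The variable $M_c^{\{0\}}(t)$ built from $\bar X$ has mean $\UU*(G\1_{[c,\infty)})(t)$. If $\me\bar Y=\UU*G$ has a finite limit, then Lemma \ref{ces} and \eqref{clip} give (N).

Next assume \eqref{notinf}, but not (a1). Since $0\le Y_c(t,u)\le Y(t+u)$, Lemma \ref{recent} gives $\mmp\{\max_FY_c^*\le K\}\ge p$ for every $c$ and every finite $F\subset(0,\delta)$. Letting $c$ and $F$ increase, we obtain \eqref{bdd}. The events $\{Y^*(u)<\infty\}$ belong to $\GG_\infty$, and by \eqref{shift} they all have the same probability. So this probability is one. By Lemma \ref{bel}, $Y^*$ has a locally bounded modification.

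Now assume only that $Y^*$ has a locally bounded modification. By Lemmas \ref{bel} and \ref{cent}, $(Y+w)(t+\cdot)$ converges weakly to a modification of $Y^*$, with $w\ge0$. Let $\bar w:=\limsup_{t\to\infty}w(t)$. As $Y(t)\ge Y_c(t,0)$, Lemma \ref{recent} gives, for every $c$,
\[
0<\me e^{-Y^*(0)}=\lim_{t\to\infty}\me e^{-Y(t)-w(t)}\le e^{-\bar w}\,\me e^{-Y_c^*(0)} .
\]
Letting $c\to\infty$ we get $\bar w=0$, so (b1) holds.

Finally, if $\liminf_t\me\|\bar Y\|_{[t,t+1]}<\infty$, then \eqref{notinf} holds for $\bar Y$. By what we have just shown, $\bar X$ satisfies (b1). By \eqref{clip}, so does $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
The two alternatives exclude each other. The limit in (I) is identified by Theorem \ref{main}(b) applied to $X^a$.

Suppose that (II) fails. Then there are $b\in D_+$, numbers $\delta,K,p>0$ and $t_n\to\infty$ such that
\begin{equation}\label{fail}
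\mmp\{\|Y-b\|_{[t_n,t_n+2\delta]}\le K\}\ge p .
\end{equation}
Take $a$ from Lemma \ref{levy}. Replace $X$ by the response $X^a$ of \eqref{cob}, and $b$ by $b-a$. This leaves \eqref{fail} unchanged and, by \eqref{regen}, turns $Y_c^*(0)$ into $Y_c^*(0)-a(A_c)$. We may therefore assume that $Y_c^*(0)$ converges in probability to a finite limit.

Fix a finite set $F\subset(\delta,2\delta)$. Let $\mathcal L_s$ and $\mathcal L^*$ be the laws of $(Y(s+u))_{u\in F}$ and $(Y^*(u))_{u\in F}$. For bounded Lipschitz $f$, \eqref{regen} and Lemma \ref{01} give
\[
\int f\,\dd\mathcal L_{A_c}=\me\big[f\big((Y_c^*(u))_{u\in F}\big)\mid\GG_c\big]\to\int f\,\dd\mathcal L^*\quad\text{in }L^1 .
\]
Countably many such $f$ determine weak convergence. Hence $\mathcal L_{A_c}\to\mathcal L^*$ in probability with respect to the Prokhorov metric. The probability $\mmp\{t_n-\delta\le A_{t_n}\le t_n\}=\mmp\{S_0^*\le\delta\}$ is positive and does not depend on $n$. So there are deterministic $s_n\in[t_n-\delta,t_n]$ with $\mathcal L_{s_n}\to\mathcal L^*$ weakly. Note that $s_n+F\subset[t_n,t_n+2\delta]$.

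Choose $L$, independently of $F$, with $\mmp\{|Y^*(0)|\ge L\}<p$. For large $n$ and all $u\in F$ we have $\mmp\{|Y(s_n+u)|\ge L\}<p$. Together with \eqref{fail}, this forces $|b(s_n+u)|\le K+L$. Using \eqref{fail} once more, along with the portmanteau theorem, we obtain
\[
\mmp\Big\{\max_{u\in F}|Y^*(u)|\le2K+L\Big\}\ge p .
\]
Thus \eqref{bdd} holds with $J=(\delta,2\delta)$. By Lemmas \ref{bel} and \ref{cent}, $(Y+w)(t+\cdot)$ converges weakly in $D$ for some $w\in D$. Setting $w=0$ on $(-\infty,0)$ does not affect this convergence, so (I) holds.
\end{proof}

\end{document}
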